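\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The graph of maximum principal ratio, for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dividing the largest entry of the Perron vector of a connected graph by the
smallest gives its principal ratio. A conjecture of Cioab\u{a} and Gregory says
that, on $n$ vertices, this ratio is largest for a kite. Tait and Tobin proved
this for large $n$, and Liu and He for $n\ge 5000$. We prove it for every $n$.
We also show that the extremal graph is always unique, and we give an exact
formula for the size of its clique.
\end{abstract}

\section{Introduction}

A connected graph is regular precisely when its Perron vector is constant, so
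the spread of the entries of this vector measures how irregular the graph is.
This paper identifies, for each number of vertices, the graph that is most
irregular in this sense.

Graphs are finite and simple, eigenvalues refer to the adjacency matrix, and
logarithms are natural. If $G$ is connected and $\mathbf{x}$ is a positive
eigenvector for its largest eigenvalue, the \emph{principal ratio} of $G$ is
\[ \gamma(G)=\frac{\max_v \mathbf{x}(v)}{\min_v \mathbf{x}(v)} . \]
The \emph{kite} $P_r\cdot K_s$ consists of a path on $r$ vertices and a clique
on $s$ vertices that share exactly one vertex, an end of the path. Cioab\u{a}
and Gregory \cite{CG} conjectured that a kite maximizes $\gamma$ among connected
graphs on $n$ vertices. This is clear for $n\le3$, where the only irregular
connected graph is $P_2\cdot K_2$. Our main theorem proves the conjecture for
all remaining $n$ and says which kite is extremal. For $s\ge3$ put
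\begin{equation}\label{nu}
 \rho_s=\frac{s-2+\sqrt{s^2-4}}{2},\qquad
 \nu_s=s+\frac{1}{\log(\rho_{s+1}/\rho_s)}\,
 \log\frac{\rho_{s+1}-\rho_{s+1}^{-1}}{1-\rho_s^{-2}} .
\end{equation}

\begin{theorem}\label{main}
Let $n\ge4$, and let $s\ge3$ be the least integer with $\nu_s>n$. Then
$P_{n-s+1}\cdot K_s$ is the unique connected graph on $n$ vertices with maximum
principal ratio.
\end{theorem}

Table~\ref{tab} lists the first values of $\nu_s$. For example, the extremal
graph has a $K_3$ for $n=4,5$, a $K_4$ for $n=6,7,8$, and a $K_{25}$ for
$99\le n\le103$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc}
$s$&3&4&5&6&7&8&9&10\\
$\nu_s$&5.56&8.29&11.63&15.25&19.06&23.04&27.15&31.37\\ \hline
$s$&11&12&13&14&15&16&17&18\\
$\nu_s$&35.70&40.12&44.62&49.20&53.86&58.58&63.37&68.22\\ \hline
$s$&19&20&21&22&23&24&25&\\
$\nu_s$&73.12&78.08&83.08&88.14&93.24&98.38&103.57&
\end{tabular}
\caption{The numbers $\nu_s$ of \eqref{nu}, rounded to two decimals.}\label{tab}
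\end{table}

\begin{corollary}\label{asym}
Let $\omega>1$ satisfy $\omega(1+\log\omega)=n-1$. As $n\to\infty$, the clique
of the extremal graph has $\omega+O(1)$ vertices, and the maximum principal
ratio is $(1+o(1))\exp(\omega\log^2\omega)$.
\end{corollary}

Tait and Tobin \cite{TT} proved the conjecture for sufficiently large $n$ and
showed that the clique has $(1+o(1))n/\log n$ vertices. Liu and He \cite{LH}
proved it for $n\ge5000$, and placed the clique size in an interval whose length
has order $n/(\log n)^{3/2}$. Both proofs estimate how $\gamma$ responds when
edges are added or deleted. We keep the opening reductions of Tait and Tobin,
and replace these estimates by one eigenvalue inequality and a convexity
argument. Choosing exactly between two neighboring kites is then a problem of
Diophantine approximation. We solve it with Pad\'e approximants to $(1+z)^k$,
the tool that Beukers \cite{Beukers} and Bennett \cite{Bennett} applied to
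fractional parts of powers of rationals.

For large $n$, Liu, Hu and He \cite{LHH} showed that a kite also maximizes the
corresponding ratio for the signless Laplacian, and Liu, Tait and Wang
\cite{LTW} showed that a double kite minimizes the adjacency spectral gap.
Zhang \cite{Zhang} studied the effect on $\gamma$ of changing one edge of a
regular graph, and Clark \cite{Clark} compared $\gamma$ with the dispersion of
the Perron vector and of the degrees.

\section{Preliminaries}

We fix $n\ge4$. For a connected graph $G$ on $n$ vertices, $\lambda$ is the
largest eigenvalue and $\mathbf{x}$ is the positive eigenvector with maximum
entry $1$. We choose a vertex of minimum entry and a vertex of maximum entry,
and let $v_0,v_1,\dots,v_d$ be a shortest path from the first to the second.
With $x_j=\mathbf{x}(v_j)$ we have $\gamma(G)=1/x_0$. The path is
\emph{pendant} if none of $v_0,\dots,v_{d-1}$ has a neighbor off it. We often
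use that a proper subgraph of a connected graph has strictly smaller largest
eigenvalue.

Define polynomials by $p_{-1}=0$, $p_0=1$ and
$p_{j+1}(x)=xp_j(x)-p_{j-1}(x)$. These are rescaled Chebyshev polynomials, and
\begin{equation}\label{cheb}
 p_j(\sigma+\sigma^{-1})=\sigma^j+\sigma^{j-2}+\dots+\sigma^{-j}
 =\frac{\sigma^{j+1}-\sigma^{-j-1}}{\sigma-\sigma^{-1}} .
\end{equation}
The zeros of $p_j$ are real, lie in $(-2,2)$, and are symmetric about $0$. This
gives the first two facts below, and \eqref{cheb} gives the third.
\begin{itemize}
\item[(P1)] For $c\ge2$, the polynomial $y\mapsto p_j(c+y)$ has positive
coefficients.
\item[(P2)] The function $p_j(x)/x^j$ is positive and nondecreasing for $x\ge2$.
\item[(P3)] The function $\theta\mapsto\log p_j(2\cosh\theta)$ is convex, and
$p_{j+1}(2\cosh\theta)>e^{\theta}p_j(2\cosh\theta)$.
\end{itemize}

The first lemma is a form of the path bound of \cite{CG,TT}.

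\begin{lemma}\label{path}
Let $\Lambda=\max\{2,\lambda\}$. For $1\le j\le d$, let $y_j$ be the sum of
$\mathbf{x}$ over the neighbors of $v_{j-1}$ other than $v_{j-2}$ (over all
neighbors if $j=1$). Then
\[ \gamma(G)\le\frac{p_j(\Lambda)}{y_j}\le\frac{p_j(\Lambda)}{x_j} . \]
If $\gamma(G)=p_d(\Lambda)$, then the path is pendant.
\end{lemma}
\begin{proof}
Write $p_j=p_j(\Lambda)$ and $x_{-1}=0$. We have
$x_j\le y_j\le\Lambda x_{j-1}-x_{j-2}$. If
$x_{j-2}\ge x_{j-1}p_{j-2}/p_{j-1}$, as is the case for $j=1$, it follows that
\[ \frac{x_j}{p_j}\le\frac{y_j}{p_j}\le\frac{x_{j-1}}{p_{j-1}} . \]
By induction this holds for all $j\le d$, and chaining these inequalities proves
the bound. If $\gamma(G)=p_d$, the whole chain consists of equalities, so
$y_j=x_j$ for every $j$.
\end{proof}

For $3\le s\le n$, let $H_s=P_{n-s+1}\cdot K_s$, let $\mu_s$ be its largest
eigenvalue, and let $\Gamma_s=\gamma(H_s)$. Thus $\Gamma_n=1$, and $\mu_s>s-1$
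for $s<n$. Each $H_s$ contains $P_2\cdot K_3$, whose largest eigenvalue is the
largest zero of $x^3-x^2-3x+1$. This cubic is negative at $13/6$, so
\begin{equation}\label{paw}
 \mu_s>\tfrac{13}{6}=\tfrac32+\tfrac23 .
\end{equation}
The number $\rho_s$ is the positive zero of $x^2-(s-2)x-(s-2)$. Put
\begin{equation}\label{AB}
 A_s=\frac{\rho_s^{\,n-s}}{1-\rho_s^{-2}}=\frac{(s-2)\rho_s^{\,n-s}}{\rho_s-1},
 \qquad B(s,d)=2\Bigl(1+\frac d{\rho_s}\Bigr)\rho_s^{-2d-2} .
\end{equation}
Note that $B(s,d)$ decreases in each of $s$ and $d$. The next lemma shows that
$A_s$ is very close to $\Gamma_s$. Its first two assertions are known
\cite{CG,SH}.

\begin{lemma}\label{kite}
If $3\le s\le n-1$ and $d=n-s$, then $\Gamma_s=p_d(\mu_s)$,
$\mu_s<\rho_s+\rho_s^{-1}$, and
\[ (1-B(s,d))A_s<\Gamma_s<A_s . \]
\end{lemma}
\begin{proof}
Write $a=s-2$, $\rho=\rho_s$ and $\mu=\mu_s=\sigma+\sigma^{-1}$, where
$\sigma>3/2$ by \eqref{paw}. Scale the eigenvector so that the leaf has entry
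$1$. The entries along the path are then $p_0(\mu)<\dots<p_d(\mu)$, and the
other $a+1$ entries equal $p_d(\mu)/(\mu-a)$. Since $1<\mu-a<\mu\le p_d(\mu)$,
we get $\Gamma_s=p_d(\mu)$.

The eigenvalue equation at the vertex shared by the path and the clique is
$(\mu-a)p_{d+1}(\mu)=(a+1)p_d(\mu)$. By \eqref{cheb} it is equivalent to
\begin{equation}\label{char}
 a+a\sigma-\sigma^2=\sigma^{-2d-2}g,\qquad\text{where }
 g=a+a\sigma^{-1}-\sigma^{-2}>0 .
\end{equation}
Dividing by $\sigma$ gives $g+\sigma^{-2}-\sigma=\sigma^{-2d-3}g$, so
$g=\sigma(1-\sigma^{-3})/(1-\sigma^{-2d-3})<\sigma$. The left side of
\eqref{char} equals $(\rho-\sigma)(\sigma+a/\rho)$. Therefore
\[ 0<\rho-\sigma<\sigma^{-2d-2} . \]
In particular $\mu<\rho+\rho^{-1}$, and
$\Gamma_s<p_d(\rho+\rho^{-1})=(1-\rho^{-2d-2})A_s$. Comparing the sums in
\eqref{cheb} term by term and using Bernoulli's inequality, we also have
\[ \frac{\Gamma_s}{A_s}\ge\Bigl(\frac\sigma\rho\Bigr)^d(1-\rho^{-2d-2})
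 >1-\Bigl(1+\frac d\rho\Bigr)\sigma^{-2d-2} . \]
Finally,
$(\rho/\sigma)^{2d+2}\le\exp((2d+2)\sigma^{-2d-3})\le\exp(4(2/3)^5)<2$.
\end{proof}

We also need one arithmetic fact. The polynomials in its proof are the classical
Pad\'e approximants to $(1+z)^k$; compare \cite{Beukers,Bennett}.

\begin{lemma}\label{pade}
Let $a\ge24$ and $k\ge3a+7$ be integers. If $m$ and $q$ are integers, not both
zero, with
\[ m\equiv q(1+a)^k \pmod{a^{2\lfloor k/4\rfloor+1}}, \]
then $|m|+|q|>30a^3$.
\end{lemma}
\begin{proof}
For $0\le i<k$ define integer polynomials
\[ R_i(z)=\sum_{r=0}^i\binom{2i-r}{i}\binom{i+k}{r}z^r,\qquad
   S_i(z)=\sum_{r=0}^i\binom{2i-r}{i}\binom{i-k}{r}z^r . \]
They are the residues at $t=0$ of $(1+zt)^{i+k}(t(1-t))^{-i-1}\,dt$ and
$(1+zt)^{i-k}(t(1-t))^{-i-1}\,dt$, respectively. The substitution
$t\mapsto(1-t)/(1+zt)$ turns the first form into $-(1+z)^k$ times the second,
so the first form has residue $-(1+z)^kS_i(z)$ at $t=1$. For $0\le r\le2i$, the
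residues of $t^r(t(1-t))^{-i-1}\,dt$ at $0$ and $1$ sum to zero, since there is
no pole at infinity. Expanding $(1+zt)^{i+k}$, we conclude that
\begin{equation}\label{order}
 z^{2i+1}\ \text{ divides }\ R_i(z)-(1+z)^kS_i(z)\ \text{ in }\mathbb{Z}[z].
\end{equation}

Let $j=\lfloor k/4\rfloor$. The polynomial $R_jS_{j-1}-R_{j-1}S_j$ has degree at
most $2j-1$, and by \eqref{order} it is divisible by $z^{2j-1}$. So it equals
$cz^{2j-1}$. The leading coefficient of $R_i$ is positive and that of $S_i$ is
$(-1)^i\binom{k-1}{i}$, so $c\ne0$. Hence $qR_i(a)-mS_i(a)\ne0$ for some
$i\in\{j-1,j\}$. By \eqref{order} and the hypothesis, this integer is divisible
by $a^{2i+1}$. Also $|S_i(a)|\le R_i(a)$, because
$|\binom{i-k}{r}|=\binom{k-i+r-1}{r}\le\binom{i+k}{r}$ for $r\le i$. Thus
\[ a^{2i+1}\le(|m|+|q|)R_i(a) . \]

Now $R_i(a)$ is the coefficient of $t^i$ in $(1+at)^{i+k}(1-t)^{-i-1}$, a series
with nonnegative coefficients. Evaluating at $t=1/(4a)$ and using $k\le4i+7$
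gives
\[ R_i(a)\le(4a)^i\Bigl(\frac54\Bigr)^{5i+7}\Bigl(\frac{96}{95}\Bigr)^{i+1}
 <5\,(12.4a)^i . \]
Since $i\ge(k-7)/4\ge3a/4$ and $a/12.4>1.9$, we obtain
$|m|+|q|>\frac a5\,1.9^{3a/4}$. This exceeds $30a^3$, because $1.9^{3a/4}/a^2$
is increasing for $a\ge24$ and $1.9^{18}>10^5>150\cdot24^2$.
\end{proof}

The proof of Theorem~\ref{main}, given in Section~\ref{secproof}, has four steps.
\begin{enumerate}
\item If an extremal graph is not a kite, then the vertices off the path are all
adjacent to $v_d$, and they meet the path only at $v_{d-1}$ and $v_d$
(Lemmas~\ref{small} and~\ref{shape}).
\item In that case $\lambda\le n-d-1+x_{d-1}^2$ (Lemma~\ref{square}). This
bounds $\gamma$ by a convex function of $x_{d-1}$, and kites beat both of its
endpoint values (Lemma~\ref{iskite}).
\item The sign of $\Gamma_{s+1}-\Gamma_s$ is that of $n-\nu_s$, unless $s\ge26$
and $A_s$ is extremely close to $A_{s+1}$ (Lemmas~\ref{mono} and~\ref{near}).
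\item Such closeness would produce a congruence that Lemma~\ref{pade} forbids
(Lemma~\ref{none}).
\end{enumerate}

\section{Proof of Theorem~\ref{main}}\label{secproof}

Let $G$ have maximum principal ratio among connected graphs on $n$ vertices, and
put $M=\max_{3\le s\le n}\Gamma_s$. Then
\[ \gamma(G)\ge M\ge\Gamma_3>p_{n-3}(2)=n-2\ge2 , \]
and so $d\ge1$. Write $z=v_d$, $w=v_{d-1}$ and $s=n-d$, and let $C$ be the set
of the $s-1$ vertices off the path. A shortest path is induced, so
$N(z)\subseteq C\cup\{w\}$. The eigenvalue equation at $z$ gives
\begin{equation}\label{deg}
 \lambda\le|N(z)|\le s .
\end{equation}
The next two lemmas adapt the first reductions of Tait and Tobin \cite{TT}.

\begin{lemma}\label{small}
We have $s\ge3$. If $\lambda\le\mu_s$, then $G=H_s$.
\end{lemma}
\begin{proof}
Suppose $s\le2$. As $\lambda>1$, \eqref{deg} shows that $\lambda\le2$ and that
$C$ is a single vertex $u$ adjacent to $z$. If $G$ contains a cycle, then
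$\lambda\le2$ forces $G$ to be that cycle, and $\gamma(G)=1$. Otherwise $G$ is
the path $v_0,\dots,v_d,u$, and by symmetry
$\gamma(G)=1/\mathbf{x}(u)=\lambda\le2$. Both cases contradict $\gamma(G)>2$.

If $\lambda\le\mu_s$, then Lemmas~\ref{path} and~\ref{kite} give
$\gamma(G)\le p_d(\Lambda)\le p_d(\mu_s)=\Gamma_s\le\gamma(G)$. So
$\lambda=\mu_s$ and the path is pendant. Hence $G$ is a subgraph of $H_s$ with
the same largest eigenvalue, and $G=H_s$.
\end{proof}

In Lemmas~\ref{shape} and~\ref{square} we assume that $\lambda>\mu_s$. We write
$\xi=\mathbf{x}(w)$ and $\lambda=s-1+t$, so that $t>0$. By \eqref{deg} we have
$N(z)=C\cup\{w\}$, and the eigenvalue equation at $z$ becomes
\begin{equation}\label{deficit}
 \sum_{u\in C}(1-\mathbf{x}(u))=\xi-t .
\end{equation}
The terms on the left are nonnegative, so
\begin{equation}\label{pair}
 \xi+\mathbf{x}(u)\ge1+t\qquad\text{for all }u\in C .
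\end{equation}

\begin{lemma}\label{shape}
Every neighbor of a vertex of $C$ lies in $C\cup\{w,z\}$, and $w$ has a neighbor
in $C$.
\end{lemma}
\begin{proof}
If $v_j$ has a neighbor $u\in C$, then $v_0,\dots,v_j,u,z$ is a walk of length
$j+2$, so $j\ge d-2$. If $j=d-2$, then $y_{d-1}\ge\xi+\mathbf{x}(u)>1$ by
\eqref{pair}. Lemma~\ref{path} then gives
$\gamma(G)<p_{d-1}(\lambda)\le p_{d-1}(s)\le\Gamma_{s+1}$, a contradiction.
This proves the first claim. If $w$ had no neighbor in $C$, then $G$ would be a
subgraph of $H_s$, contrary to $\lambda>\mu_s$.
\end{proof}

\begin{lemma}\label{square}
We have $2/s\le\xi\le1$ and $\lambda\le s-1+\xi^2$.
\end{lemma}
\begin{proof}
Let $u\in C$ be adjacent to $w$. By \eqref{pair},
$\lambda\xi\ge1+\mathbf{x}(u)\ge2+t-\xi$. So $\xi\ge(2+t)/(s+t)\ge2/s$.

The sum of $\mathbf{x}$ over the closed neighborhood of any vertex $v$ is
$(\lambda+1)\mathbf{x}(v)$. In particular, the sum over $C\cup\{w,z\}$ is
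$\lambda+1$. Let $U$ be the set of vertices of $C$ that are not adjacent to $w$.
For $u\in U$, Lemma~\ref{shape} gives $(\lambda+1)\mathbf{x}(u)\le\lambda+1-\xi$.
At $w$ we get $(\lambda+1)\xi\ge\lambda+1-|U|$. Substituting these two bounds in
\eqref{deficit}, we find
\[ \xi-t\ge\frac{|U|\,\xi}{\lambda+1}\ge(1-\xi)\xi , \]
that is, $t\le\xi^2$.
\end{proof}

We can now prove the conjecture of Cioab\u{a} and Gregory.

\begin{lemma}\label{iskite}
The graph $G$ is the kite $H_s$.
\end{lemma}
\begin{proof}
Otherwise $\lambda>\mu_s$ by Lemma~\ref{small}. Lemma~\ref{path} gives
$\gamma(G)\le p_{d-1}(\lambda)/\xi$, an inequality that is trivial when $d=1$.
So by Lemma~\ref{square},
\[ \gamma(G)\le F(\xi),\qquad\text{where } F(y)=\frac{p_{d-1}(s-1+y^2)}{y} . \]
By (P1), $F$ is a nonnegative combination of $y^{-1},y,y^3,\dots$, so it is
convex for $y>0$. Hence $\gamma(G)\le\max\{F(2/s),F(1)\}$. We get a contradiction
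by showing that both values are less than $M$. Observe that
\begin{equation}\label{two}
 p_d(s-1)<M\qquad\text{and}\qquad p_{d-1}(s)<M .
\end{equation}
Indeed, the first number is less than $\Gamma_s$, while the second is less than
$\Gamma_{s+1}$ if $d\ge2$ and equals $1$ if $d=1$. This settles
$F(1)=p_{d-1}(s)$, and it remains to bound $F(2/s)$.

\smallskip
\noindent\textbf{Case 1: $s\ge5$.} Define $\theta_0,\theta_1>0$ and
$\varphi\in(0,1)$ by
\[ s-1=2\cosh\theta_0,\qquad s=2\cosh\theta_1,\qquad
 s-1+\frac4{s^2}=2\cosh\bigl((1-\varphi)\theta_0+\varphi\theta_1\bigr). \]
The inverse of $2\cosh\theta$ has derivative $(x^2-4)^{-1/2}$, so
\[ \varphi\le\frac4{s^2}\sqrt{\frac{s^2-4}{(s-1)^2-4}}
 \le\frac4{s^2}\sqrt{\frac74}<\frac{16}{3s^2} . \]
Since $s-4/3<e^{\theta_0}<s$, we have
\[ e^{\varphi\theta_0}<s^{16/(3s^2)}\le5^{16/75}<\frac{22}{15}
 <\frac{2e^{\theta_0}}s . \]
Thus $s/2<e^{(1-\varphi)\theta_0}$. By (P3) and \eqref{two},
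\[ F(2/s)<\bigl(e^{\theta_0}p_{d-1}(s-1)\bigr)^{1-\varphi}p_{d-1}(s)^{\varphi}
 <p_d(s-1)^{1-\varphi}p_{d-1}(s)^{\varphi}<M . \]

\noindent\textbf{Case 2: $s=4$.} Here $F(2/s)=2p_{d-1}(13/4)$. For $d=1,2,3$
this equals $2$, $13/2$, $153/8$, while $p_d(3)$ equals $3$, $8$, $21$. For
$d=4$ it equals $1781/32<56=p_3(4)$. For $d\ge5$ it is less than $p_{d-1}(4)$ by
(P2), since $(16/13)^4>2$. In each case \eqref{two} applies.

\smallskip
\noindent\textbf{Case 3: $s=3$.} Here $F(2/s)=\frac32p_{d-1}(22/9)$. For $d=1$
this is $3/2<M$. For $d=2$ it is $11/3<133/36=p_2(13/6)<\Gamma_3$, by
\eqref{paw}. For $d\ge3$ it is less than $p_{d-1}(3)$ by (P2), since
$(27/22)^2>3/2$.
\end{proof}

It remains to compare the kites with one another. From now on $s\ge3$ is a free
parameter, and we write
\[ d=n-s,\qquad a=s-2,\qquad b=s-1,\qquad\rho=\rho_s,\qquad\tau=\rho_{s+1} . \]
The equation $\rho^2=a(\rho+1)$ gives $\rho>a$ and $\rho=s-1-1/(\rho+1)$. It
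follows that $\rho>sa/b$ and $\rho+1<\tau<s$. Hence
\begin{equation}\label{ratio}
 \frac1s<1-\frac\rho\tau<\log\frac\tau\rho<\log\frac ba<\frac1a .
\end{equation}
The definition of $\nu_s$ is chosen so that
\begin{equation}\label{Aratio}
 A_{s+1}/A_s=(\tau/\rho)^{\,n-\nu_s} .
\end{equation}

\begin{lemma}\label{mono}
The sequence $\nu_s-s$ is increasing, and its terms exceed $2$. For $s\ge4$,
\[ a\log\tau<\nu_s-s<s\log(s+1) . \]
\end{lemma}
\begin{proof}
We have $\nu_s-s=\log X_s/\log(\tau/\rho)$, where
$X_s=\tau(1-\tau^{-2})/(1-\rho^{-2})$. Let $s\ge4$. Then
$\rho^2-1>ab-1>s>\tau$, so
\[ \tau<X_s<\tau+\frac{\tau}{\rho^2-1}<\tau+1 . \]
Together with \eqref{ratio}, this proves the displayed bounds. It also gives
$X_s<\rho_{s+2}<X_{s+1}$. As a function of a real variable $s>2$, $\rho_s$ is
positive and concave, so $\log(\rho_{s+1}/\rho_s)$ is decreasing. Therefore
$\nu_s-s$ increases for $s\ge4$. Table~\ref{tab} shows that
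$2<\nu_3-3<\nu_4-4$.
\end{proof}

Call $s$ \emph{exceptional} if $3\le s\le n-1$ and
\[ (n-\nu_s)(\Gamma_{s+1}-\Gamma_s)\le0 . \]
This covers a tie between two kites, as well as the possibility $\nu_s=n$. We
will show that no $s$ is exceptional. Put
\[ (A,\varepsilon)=\begin{cases}(A_s,\;B(s,d))&\text{if }n\le\nu_s,\\
 (A_{s+1},\;B(s+1,d-1))&\text{if }n>\nu_s.\end{cases} \]
By \eqref{Aratio}, $A$ is the larger of $A_s$ and $A_{s+1}$.

\begin{lemma}\label{near}
If $s$ is exceptional, then $|A_s-A_{s+1}|<\varepsilon A$, $|n-\nu_s|<0.03$, and
$s\ge26$.
\end{lemma}
\begin{proof}
First suppose $d\le2$, so that $n<\nu_s$ by Lemma~\ref{mono}. If $d=1$, then
$\Gamma_{s+1}=1<\Gamma_s$. If $d=2$, then
$\Gamma_{s+1}=\mu_{s+1}<\tau+\tau^{-1}<s+\frac12$. On the other hand,
$\Gamma_s=\mu_s^2-1$ exceeds $133/36$ for $s=3$ and exceeds $s^2-2s$ for
$s\ge4$, so again $\Gamma_{s+1}<\Gamma_s$. In neither case is $s$ exceptional.
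Thus $d\ge3$.

If $n<\nu_s$, then Lemma~\ref{kite} gives
$(1-\varepsilon)A_s<\Gamma_s\le\Gamma_{s+1}<A_{s+1}<A_s$. If $n>\nu_s$, the same
chain holds with $s$ and $s+1$ exchanged. If $n=\nu_s$, then $A_s=A_{s+1}$. This
proves the first claim.

Let $\eta=|n-\nu_s|$. By \eqref{Aratio}, the first claim says that
$1-(\rho/\tau)^\eta<\varepsilon$. The left side is increasing and concave in
$\eta$ and vanishes at $0$, so by \eqref{ratio} it is at least
$\min\{\eta,1\}/s$. Hence $\min\{\eta,1\}<s\varepsilon$.

If $n\le\nu_s$, then $s\ge4$, because $\nu_3-3<3\le d$. So $\rho>2.7$ and
$s<2\rho$, and
\[ s\varepsilon\le sB(s,3)<4(1+3/\rho)\rho^{-7}<0.01 . \]
If $n>\nu_s$, we use $\tau>2.7$ and $s=\tau+1/(\tau+1)<1.11\tau$ to get
\[ s\varepsilon\le sB(s+1,2)<2.22\,(1+2/\tau)\tau^{-5}<0.03 . \]
Therefore $\eta<0.03$. By Table~\ref{tab}, none of $\nu_3,\dots,\nu_{25}$ is
within $0.03$ of an integer, so $s\ge26$.
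\end{proof}

The numbers $A_s$ and $A_{s+1}$ lie in real quadratic fields, and when $n$ is
near $\nu_s$ their conjugates are small. We use this to turn Lemma~\ref{near}
into a congruence.

\begin{lemma}\label{none}
No $s$ is exceptional.
\end{lemma}
\begin{proof}
Suppose that $s$ is exceptional. By Lemma~\ref{near}, $a\ge24$ and $d$ is within
$0.03$ of $\nu_s-s$. Since $\tau/b=1+1/\tau$, we have
$a\log\tau>a\log b+a/(s+1)$. So Lemma~\ref{mono} gives
\begin{equation}\label{drange}
 a\log b<d<s\log(s+1)+1<a^2 .
\end{equation}
As $\log b\ge\log25>3.21$, we have $d>3a+5$, and so $d+1\ge3a+7$.

The conjugates of $\rho$ and $\tau$ are $\rho'=-a/\rho=-\rho/(\rho+1)$ and
$\tau'=-b/\tau=-\tau/(\tau+1)$. Put
\[ \alpha=A_s=\frac{a\rho^d}{\rho-1},\qquad
 \alpha'=\frac{a(\rho')^d}{\rho'-1},\qquad
 \beta=A_{s+1}=\frac{b\tau^{d-1}}{\tau-1},\qquad
 \beta'=\frac{b(\tau')^{d-1}}{\tau'-1}, \]
and let $D=(\alpha+\alpha')-(\beta+\beta')$. Expanding both sides verifies the
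identity
\begin{equation}\label{E}
 D\alpha'+(\alpha-\beta)(\alpha-\beta')
 =D(\alpha+\alpha')-\alpha\alpha'+\beta\beta' .
\end{equation}
Denote the common value by $E$.

\smallskip
\noindent\textbf{(1) The size of $E$.} We have
$0.96<|\rho'|<|\tau'|<s/(s+1)<e^{-1/(b+2)}$. By \eqref{drange},
\[ |\rho'|^d<|\tau'|^d<b^{-a/(b+2)}=\frac{b^{3/(b+2)}}{b}
 \le\frac{25^{1/9}}b<\frac{1.5}b . \]
So $|\alpha'|$ and $|\beta'|$ are both less than $1.5/(0.96\cdot1.96)<0.8$.

Next, $A=r^h/(1-r^{-2})$ and $\varepsilon=2(1+h/r)r^{-2h-2}$, where $(r,h)$ is
$(\rho,d)$ or $(\tau,d-1)$. In both cases $r>a$ and $2\le h<a^2$. By
Lemma~\ref{near},
\[ |\alpha-\beta|\,A<\varepsilon A^2=\frac{2(1+h/r)}{(r-r^{-1})^2}
 <\frac{3(1+a)}{a^2}<0.14 . \]
Since $A>a^2$, this gives $|\alpha-\beta|<0.01$. It follows that $|D|<1.61$ and
$|(\alpha-\beta)(\alpha-\beta')|<0.15$. The left side of \eqref{E} now shows
that
\[ |E|<1.61\cdot0.8+0.15<1.5 . \]

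\noindent\textbf{(2) The arithmetic of $E$.} Let $L_j=\rho^j+(\rho')^j$. Then
$L_0=2$, $L_1=a$ and $L_j=a(L_{j-1}+L_{j-2})$, so $L_j$ is an integer divisible
by $a^{\lceil j/2\rceil}$. Put $u=2a-1$ and $v=2b-1=2a+1$. From $\rho\rho'=-a$
and $(\rho-1)(\rho'-1)=-u$ we obtain
\[ u(\alpha+\alpha')=aL_d+a^2L_{d-1},\qquad
 u\alpha\alpha'=(-1)^{d+1}a^{d+2} . \]
Both integers are divisible by $a^{\lceil d/2\rceil+1}$. In the same way,
$v(\beta+\beta')$ is an integer and $v\beta\beta'=(-1)^db^{d+1}$. In particular,
$uvD$ is an integer. By the right side of \eqref{E},
\[ m:=u^2vE=(uvD)\cdot u(\alpha+\alpha')-uv\cdot u\alpha\alpha'
 +u^2\cdot v\beta\beta' \]
is an integer, and
\[ m\equiv(-1)^du^2(1+a)^{d+1}\pmod{a^{\lceil d/2\rceil+1}} . \]

Take $k=d+1$ and $q=(-1)^du^2$. Then $k\ge3a+7$ and
$2\lfloor k/4\rfloor\le\lfloor k/2\rfloor=\lceil d/2\rceil$, so
Lemma~\ref{pade} gives $|m|+|q|>30a^3$. But $u^2v<8a^3$, so part (1) gives
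$|m|+|q|<12a^3+4a^2$. This is a contradiction.
\end{proof}

Combining the two halves of the argument gives the main result.

{
\renewcommand{\thetheorem}{1}
\begin{theorem}
Let $n\ge4$, and let $s\ge3$ be the least integer with $\nu_s>n$. Then
$P_{n-s+1}\cdot K_s$ is the unique connected graph on $n$ vertices with maximum
principal ratio.
\end{theorem}
\addtocounter{theorem}{-1}
}
\begin{proof}
By Lemma~\ref{iskite}, every extremal graph is one of $H_3,\dots,H_{n-1}$. By
Lemma~\ref{none}, for $3\le j\le n-1$ the numbers $\Gamma_{j+1}-\Gamma_j$ and
$n-\nu_j$ are nonzero and have the same sign. By Lemma~\ref{mono}, the sequence
$\nu_j$ is increasing and $\nu_{n-1}>n$, so $s\le n-1$. Therefore
\[ \Gamma_3<\dots<\Gamma_s>\Gamma_{s+1}>\dots>\Gamma_n , \]
and $H_s$ is the only extremal graph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{asym}]
Lemma~\ref{mono} gives $\nu_j=j(1+\log j)+O(\log j)$. The extremal clique size
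$s$ tends to infinity and satisfies $\nu_{s-1}<n<\nu_s$, so
$s(1+\log s)=n+O(\log s)$. Hence $s=\omega+O(1)$ and $n-s=O(s\log s)$. Since
$\rho_s=(s-1)(1+O(s^{-2}))$, Lemma~\ref{kite} gives
\[ \log\Gamma_s=\psi(s-1)+o(1),\qquad\text{where }\psi(y)=(n-1-y)\log y . \]
We have $\psi'(\omega)=0$, and $\psi''(y)=-(n-1)/y^2-1/y=o(1)$ for
$y=\omega+O(1)$. Therefore
$\log\Gamma_s=\psi(\omega)+o(1)=\omega\log^2\omega+o(1)$.
\end{proof}

\end{document}
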